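\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\tT}{\widetilde T}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Two dimensional scaling exponents in a Kraichnan model with stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive scalar is studied in a three dimensional gaussian, white in time flow whose horizontal and vertical components have scaling exponents $0<\xi<\eta\le2$. Arponen proposed such a model and asked how stratification changes the anomalous exponents of the scalar. The original covariance turns out not to be positive semidefinite, and it is replaced by an incompressible one with the same vertical velocity statistics. For this flow the question is answered without perturbation theory. The steady state structure functions of every real order $p\ge2$ are proved to have scaling exponents. In every direction, including the vertical, these equal the exponents of the isotropic \emph{two dimensional} Kraichnan model. In particular they depend neither on $\eta$ nor on the aspect ratio.
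\end{abstract}

\section{Introduction}

Buoyancy inhibits vertical motion in a stably stratified fluid, so that a tracer is stirred mainly along horizontal layers (see e.g.\ \cite{BL}). Arponen \cite{Arp} proposed to build this effect into the Kraichnan model \cite{Kra} by making the vertical velocity smoother than the horizontal one. That work examined density fluctuations approximately. It left open its main question, the effect of stratification on the anomalous scaling exponents of a passive scalar.

For isotropic flows these exponents have been computed perturbatively \cite{GK,BGK} (see \cite{FGV} for a review). For anisotropic flows with a single velocity exponent, perturbation theory predicts that they vary with the anisotropy parameters \cite{AAHN}. Rigorous results include bounds on the steady state correlation functions \cite{Hak}, sharp second order regularity \cite{GGM,DGP}, and the Obukhov--Corrsin spectrum up to logarithms, also for some strongly anisotropic flows \cite{Row}. Higher moments are treated in \cite{BP} for the isotropic initial value problem, and in \cite{AZ} for a different, time independent isotropic flow with a small Hurst exponent. The stratified flow of \cite{HK} is a planar random shear. None of these works determines the exponents for a flow of the kind proposed in \cite{Arp}.

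The present work shows that any gap between the two velocity exponents makes all the scalar exponents of order $p\ge2$ exactly two dimensional. The existence of the two dimensional exponents is obtained along the way, so nothing is assumed about them.

\section{Isotropic Kraichnan model}

We measure lengths in units of the integral scale. The velocity is a centered gaussian field with
\[
\E\, v(t,r)\otimes v(t',r')=\delta(t-t')D(r-r'),\qquad D(r)=\int Q(k)e^{ik\cdot r}dk ,
\]
and we put $d(r)=D(0)-D(r)$. The isotropic model in dimension $n$ has
\begin{equation}\label{iso}
Q(k)=D_0\,e^{-l|k|}(1+|k|^2)^{-(n+\xi)/2}P(k),\qquad P(k)=I-k\otimes k/|k|^2 ,
\end{equation}
where $0<\xi<2$ and $l$ is a viscous scale. We call the case $n=2$ the \emph{planar model}, and write $\gamma=2-\xi$.

The scalar obeys the Stratonovich equation
\[
\partial_t\theta+v\cdot\nabla\theta=\kappa\Delta\theta+f .
\]
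The forcing is centered, gaussian, white in time and independent of $v$, with spatial covariance $\int\hC(k)e^{ik\cdot r}dk$. The spectrum $\hC\ge0$ is smooth, radial, not identically zero and compactly supported away from $k=0$. The steady state is the solution started from zero at $t=-\infty$. It exists by Lemma \ref{spectral} below. Its structure functions are
\[
S_p(r)=\E|\theta(t,r)-\theta(t,0)|^p .
\]
In the inertial range $S_2\propto|r|^{\gamma}$ \cite{FGV}. For even $p$, perturbation theory \cite{GK,BGK} predicts the exponent
\begin{equation}\label{pert}
\frac p2(2-\xi)-\frac{p(p-2)}{2(n+2)}\,\xi+O(\xi^2).
\end{equation}
Formula (\ref{pert}) is not used in any proof.

\section{Incompressible Kraichnan model with stratification}

Write $r=(x,z)$ and $k=(q,k_3)$ with $x,q\in\R^2$. Let $0<\xi<\eta\le2$, let $0<\alpha\le1$ be the aspect ratio, and set
\[
A_\xi=D_0(|k|^2+1)^{-(3+\xi)/2},\qquad A_\eta=D_0(|k|^2+\alpha^{-2})^{-(3+\eta)/2}.
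\]
The spectrum in \cite{Arp} is $e^{-l|k|}A_\xi P$ with the $33$ entry replaced by $e^{-l|k|}A_\eta P_{33}$. For that choice
\[
k\cdot Q(k)k=e^{-l|k|}(A_\eta-A_\xi)P_{33}k_3^2<0\qquad(q\ne0,\ k_3\ne0).
\]
The variance of $\nabla\cdot v$ would be negative, so no random field has this covariance.

Two different exponents are nevertheless compatible with incompressibility. Suppose that $Q\ge0$, $Qk=0$ and $Q_{33}=O(|k|^{-3-\eta})$. A leading term of $Q$ of degree $-3-\xi$ is then nonnegative with vanishing $33$ entry. It therefore annihilates both $e_3$ and $k$, and must be proportional to the toroidal tensor
\[
\Pi(k)=(e_3\times k)\otimes(e_3\times k)/|k|^2 .
\]
Accordingly we define the \emph{stratified model} by
\begin{equation}\label{model}
Q(k)=e^{-l|k|}\big[A_\xi(k)\,g(k/|k|)\,\Pi(k)+A_\eta(k)P(k)\big],
\end{equation}
where $g$ is any smooth, positive, even and axisymmetric function on the sphere. This flow is incompressible, and its $D_{33}$ is exactly that of \cite{Arp}. The horizontal components have exponent $\xi$ in all directions. The vertical component has exponent $\eta$, with a logarithm when $\eta=2$.

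Throughout, $0<\kappa\le1$ and $0<l\le\kappa^{1/\xi}$. The lower end of the scaling range is taken to be $\ell=\kappa^{1/\eta}$ in the stratified model and $\ell=\kappa^{1/\xi}$ in the planar one.

\begin{theorem}
For $0<\xi<2$ and real $p\ge2$ there is a number $\zeta_p(\xi)\in(0,p]$, depending only on $p$ and $\xi$, with the following property. In the planar model, and in every stratified model (\ref{model}), for each $\varepsilon>0$ there is a constant $C$ independent of $\kappa$ and $l$ such that
\[
C^{-1}|r|^{\zeta_p(\xi)+\varepsilon}\le S_p(r)\le C|r|^{\zeta_p(\xi)-\varepsilon}
\]
for all separations with $\ell\le|r|\le1$.
\end{theorem}

In particular, any limit of $S_p$ as $\kappa\to0$ satisfies $\log S_p(r)/\log|r|\to\zeta_p(\xi)$ as $r\to0$, uniformly in the direction.

The proof regards $S_p^{1/p}$ as a seminorm on signed measures, which the flow almost conserves in $p$-th mean. This is a version for real $p$ of the statistically conserved zero modes reviewed in \cite{FGV}. Sections \ref{s:est} and \ref{s:lim} show that all small scale limits of this seminorm are planar. Section \ref{s:rig} shows that they all have the same exponent. Sections \ref{s:low} and \ref{s:vert} pass to arbitrary directions.

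We fix $p\ge2$ and write $[X]_m=(\E|X|^m)^{1/m}$. Constants $c,C>0$ never depend on $\kappa$, $l$ or the scale $R$ below. Translation by $y$ is denoted by $\tau_y$, and $V_h=\tau_{he_3}-1$. The total variation of a measure is $\|\nu\|_1$, and $\|\nu\|_*=\int(1+|r|)|\nu|$. Sections \ref{s:est} and \ref{s:lim} are written for the stratified model. They apply to the planar model on omitting $z$ and $k_3$.

\subsection{Estimates uniform in the scale}\label{s:est}

For $R\le1$ let $\beta(R)=R^\eta$ if $\eta<2$, and $\beta(R)=R^2(1+\log R^{-1})$ if $\eta=2$. Put
\[
Z(R)=\sqrt{R^\gamma\beta(R)},\qquad \Lambda_R=\diag(R,R,Z(R)),\qquad H=1+\tfrac12(\eta-\xi)>1 .
\]
The function $Z$ is increasing, with $Z(1)=1$, $Z(R)\le CR$ and $Z(\lambda R)\ge\lambda^2Z(R)$ for $\lambda\le1$. As $R\to0$ we have $Z(R)/R\to0$ and $Z(\lambda R)/Z(R)\to\lambda^H$.

For $\ell\le R\le1$ we rescale space by $\Lambda_R$ and time by $R^\gamma$. The flow stays incompressible, while $d$ and $\kappa$ become
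\[
d^R(r)=R^\gamma\Lambda_R^{-1}d(\Lambda_Rr)\Lambda_R^{-1},\qquad K^R=\kappa R^\gamma\Lambda_R^{-2}\le I .
\]
A sequence of triples $(\kappa,l,R)$ is called \emph{inertial} if $R\to0$ and $\ell/R\to0$.

\begin{lemma}\label{cov}
(a) If $|\Lambda_Ry|\le R$, then $|d^R(r+y)|\le C(1+|r|^2)$.

(b) With $w=\min(|x|,1)$, one has $2K^R+d^R(r)\ge c\,\diag(w^\xi,w^\xi,w^2)$.

(c) Let $0<h\le R$ and $y=he_3/Z(R)$. The differences $B_1=d^R-d^R(\cdot-y)$ and $B_2=d^R(\cdot+y)+d^R(\cdot-y)-2d^R$ satisfy
\[
|B_j(r)|\le C(h/R)^j\big(|x|^{-\gamma}+1+|r|\big).
\]

(d) Along inertial sequences $K^R\to0$, and $d^R(x,z)\to\diag(d_\perp(x),c_3|x|^\eta)$ locally uniformly. Here $c_3>0$ and
\[
d_\perp(x)=\int_{\R^2}Q_\perp(q)(1-\cos q\cdot x)\,dq,\qquad Q_\perp(q)=c_\perp|q|^{-2-\xi}P(q),\quad c_\perp>0.
\]
\end{lemma}

\begin{proof}
Let $d_\xi,d_\eta$ be the contributions of the two terms in (\ref{model}), and let $\varrho=\min(|r|,1)$. Decompose $Q$ smoothly into a piece near the origin and dyadic shells $|k|\sim2^i\ge1$. For $j=1,2$, a shell contributes to $|\nabla^jd_\xi|$ at most $C2^{i(2-\xi)}|r|^{2-j}$. By integration by parts it also contributes at most $C2^{i(j-\xi)}(2^i|r|)^{-3}$. Its contribution to $|d_\xi|$ is at most $C2^{-i\xi}\min(2^i|r|,1)^2$. The same holds with $\eta$ in place of $\xi$. Summation gives
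\[
|\nabla^jd_\xi|\le C\varrho^{\xi-j},\qquad|\nabla^jd_\eta|\le C\beta(\varrho)\varrho^{-j},\qquad j=0,1,2 .
\]
The rescaling multiplies $d_\xi$ by $R^{-\xi}$ and each entry of $d_\eta$ by at most $C/\beta(R)$. Since $\beta(\varrho)/\beta(R)\le C(\varrho/R)^\xi+C(\varrho/R)^2$, we obtain (a) and (c).

Next we claim that
\begin{equation}\label{ell}
2\kappa I+d(r)\ge c\,\diag(\varrho^\xi,\varrho^\xi,\beta(\varrho)).
\end{equation}
For $|r|\le l$ this follows from $\kappa\ge l^\xi$. For $|r|>l$, keep only the wave numbers $1\le|k|\le2/\varrho$, on which $e^{-l|k|}\ge e^{-2}$. The integrals of $P(k)(1-\cos k\cdot r')$ and of the horizontal block of $\Pi(k)(1-\cos k\cdot r')$ over $1\le|k|\le2$ are at least $c\min(|r'|,1)^2I$. Scaling this bound to each shell and summing proves (\ref{ell}), and hence (b).

For (d), substitute $k\to k/R$ and use $Z/R\to0$, $l/R\to0$ and dominated convergence. The horizontal block of $\Pi$ is $|q|^2|k|^{-2}P(q)$, so integration over $k_3$ gives $Q_\perp$. All rescaled entries of $d_\eta$ except the $33$ entry tend to zero, since $\beta(R)/R^\xi\to0$. For $\eta<2$ the $33$ entry tends to $c_3|x|^\eta$ by homogeneity and axisymmetry. For $\eta=2$, replace $1-\cos$ by its quadratic Taylor polynomial on $1\le|k|\le1/R$ and discard the other wave numbers. The error is $O(R^2)=o(\beta(R))$, and the limit is $c_3|x|^2$.
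\end{proof}

Let $T_t$ be the solution operator of the rescaled unforced equation, acting on finite measures. Since $l>0$ the flow is smooth, and $T_t\delta_r$ is the law, given $v$, of a diffusing particle released at $r$ \cite{Kun}. We write $\tT_t\mu$ for $T_t\mu$ recentered at the fluid particle released at the origin. The positions $X^i$ of diffusing particles relative to that particle are martingales with covariation rates
\begin{equation}\label{npoint}
d^R(X^i)+d^R(X^j)-d^R(X^i-X^j)+2\delta_{ij}K^R .
\end{equation}
Lemma \ref{cov}(a) and the Burkholder, Gronwall and Minkowski inequalities give, for $m,n\ge1$ and bounded $t$,
\begin{equation}\label{mom}
\Big[\int(1+|r|)^n|\tT_t\mu|\Big]_m\le C\int(1+|r|)^n|\mu| .
\end{equation}

The pair correlation evolves with the generator $(2K^R+d^R):\nabla^2$. Let $P_t$ be the corresponding semigroup in Fourier variables, so that $\E|\widehat{T_t\mu}|^2=P_t|\hat\mu|^2$. Let $Q^R$ be the rescaled spectrum. By incompressibility, the quadratic form of $P_t$ at $u=\hat F$ is
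\begin{align*}
\cE(u)&=(2\pi)^3\int\nabla\bar F\cdot(2K^R+d^R)\nabla F\,dr\\
&=\frac12\iint k\cdot Q^R(k-k')k\;|u(k)-u(k')|^2dk\,dk'+2\int k\cdot K^Rk\,|u|^2dk .
\end{align*}
Thus $P_t$ is symmetric, positivity preserving and contractive on every $L^m$. The use of $L^m$ estimates for the mean spectrum comes from Luo, Tang and Zhao \cite{LTZ}, and its combination with a weighted inequality to gain regularity from Rowan \cite{Row}.

\begin{lemma}\label{spectral}
For $t\ge t_0>0$ one has $\int(1+|k|)^{\gamma/8}P_t1\,dk\le C(t_0)$. Moreover the steady state exists, all moments of $\theta(t,r)$ are bounded uniformly in $\kappa$ and $l$, and $S_2(r)\ge c|r|^2$ for $|r|\le1$.
\end{lemma}

\begin{proof}
Hardy's inequality on $\R^n$ states that $\int|x|^{-a}|F|^2\le C\int|k|^a|\hat F|^2$ for $0<a<n$. It also holds with $F$ and $\hat F$ interchanged. Splitting $F$ at $|x|=1$, we deduce
\begin{equation}\label{hardy}
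\int\min(1,|k|^{-a})|\hat F|^2\le C\int\min(|x|,1)^a|F|^2 .
\end{equation}
Apply this to $\nabla_xF$ with $(n,a)=(2,\xi)$. By Lemma \ref{cov}(b), the quantity $\cE(u)+\|u\|_2^2$ controls $\int|q|^\gamma|u|^2$. By Hardy's inequality and Lemma \ref{cov}(b) again, it controls $\int(|x|^{-\gamma}+w^2k_3^2)|\tilde F|^2$, where $\tilde F$ is the Fourier transform in $z$ only. For $|k_3|\ge1$ this weight is at least $|k_3|^{\gamma/2}$, as one sees by comparing $|x|$ with $|k_3|^{-1/2}$. Therefore
\begin{equation}\label{coer}
\cE(u)+\|u\|_2^2\ge c\int(1+|k|)^{\gamma/2}|u|^2 .
\end{equation}

For $u\ge0$ and $m>1$, the Stroock--Varopoulos inequality gives $\frac d{dt}\|P_tu\|_m^m\le-c_m\cE((P_tu)^{m/2})$. By (\ref{coer}), each interval $(0,t)$ then contains a time $t'$ with
\[
\int(1+|k|)^{\gamma/2}(P_{t'}u)^m\le C_{m,t}\|u\|_m^m .
\]
Let $m_0=1+\gamma/12$. H\"older's inequality and contractivity show that $P_t:L^m\to L^{m/m_0}$ is bounded for $m\ge m_0$. For $m=m_0$, H\"older's inequality also gives
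\[
\int(1+|k|)^{\gamma/8}P_{t'}u\le C_t\|u\|_{m_0}.
\]
By duality from $P_t:L^{m_0}\to L^1$, the function $P_t1\le1$ is bounded in $L^m$ for all large $m$. Finitely many further steps, of arbitrarily short duration, bound it in $L^{m_0}$ and then in the weighted $L^1$ norm. Since $P_t1$ decreases in $t$, the first assertion follows.

Now let $R=1$. From (\ref{ell}) and (\ref{hardy}) with $(n,a)=(3,2)$ we get $\cE(u)\ge c\int\min(|k|^2,1)|u|^2$. In the plane use $(2,\xi)$ instead. Since $d$ is bounded, this implies $\cE(u1_{|k|\le1})\le C\cE(u)$. Applying (\ref{coer}) to $u1_{|k|>1}$ now yields
\[
\cE(u)\ge c\int W|u|^2,\qquad W=\min(|k|^2,|k|^{\gamma/2}).
\]
Test the resolvent equation for $E_\lambda=\int_0^\infty e^{-\lambda t}P_t\hC\,dt$ against $E_\lambda^{m-1}$. This gives
\[
c_m\int WE_\lambda^m\le\int\hC E_\lambda^{m-1}\le C\Big(\int WE_\lambda^m\Big)^{1-1/m}.
\]
Hence $\int WE_0^m\le C_m$ for every $m>1$. H\"older's inequality, with $m=3$ on $|k|\le1$ and $m=m_0$ on $|k|>1$, gives $\int E_0\le C$.

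The substitution $v(t)\to-v(-t)$ preserves the law of the flow. Consequently $(\mu,\theta)=\int\theta\,d\mu$ is distributed as a conditionally gaussian variable with variance
\begin{equation}\label{var}
\Sigma(\mu)=\int_0^\infty\!\!\int\hC\,|\widehat{T_t\mu}|^2dk\,dt .
\end{equation}
For every probability measure, $\E\Sigma(\mu)=\int E_0|\hat\mu|^2\le C$. Ordering the times and using the Markov property gives $\E\Sigma(\mu)^n\le n!\,C^n$. This proves existence and the moment bounds. Finally, dropping the gain term in the equation for $P_t\hC$ gives $E_0\ge c\,\hC$. Thus $S_2(r)=2\int E_0(1-\cos k\cdot r)\,dk\ge c|r|^2$ for $|r|\le1$.
\end{proof}

Let $\cX$ be the space of densities with finite norm $\|\cdot\|_*$, and $\cX_0$ its subspace of zero mass. For a small $s>0$, fixed in the next lemma, set
\[
\|\nu\|_\sharp=\int(1+|r|^2)|\nu|+\int_{|y|\le1}\frac{\|\tau_y\nu-\nu\|_1}{|y|^{n+s}}\,dy ,
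\]
where $n$ is the dimension. Closed balls of this norm are compact in $\cX$, by the Kolmogorov--Riesz theorem and Fatou's lemma.

\begin{lemma}\label{smooth}
There is $s=s(p,\xi)>0$ such that, for $t$ in a compact subset of $(0,\infty)$ and $|y|\le1$,
\begin{align}
\big[\|\tT_t(\delta_y-\delta_0)\|_*\big]_p&\le C|y|^s,\label{forget}\\
\big[\|\tT_t\mu\|_\sharp\big]_p&\le C\int(1+|r|^2)|\mu| .\label{compact}
\end{align}
The same bounds hold uniformly if $K^R$ is replaced by $K^R+\kappa'I$ with $0\le\kappa'\le1$.
\end{lemma}

\begin{proof}
Let $\nu$ be either $\tT_t(\delta_y-\delta_0)$ or $(\tau_y-1)\tT_t\delta_0$. By the symmetry of $P_t$, in both cases
\[
\E\|\nu\|_2^2=(2\pi)^{-3}\int|1-e^{ik\cdot y}|^2P_t1\,dk\le C|y|^{\gamma/8}.
\]
For $u\ge1$ we have $\|\nu\|_*\le Cu^{5/2}\|\nu\|_2+Cu^{-1}\int(1+|r|^2)|\nu|$. Optimizing in $u$ and using (\ref{mom}), we bound $\E\|\nu\|_*$ by a positive power of $|y|$. All moments of $\|\nu\|_*$ are bounded, so interpolation gives $[\|\nu\|_*]_p\le C|y|^{2s}$ for some $s>0$.

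This proves (\ref{forget}). Together with homogeneity, (\ref{mom}) and Minkowski's inequality, it proves (\ref{compact}). Adding $\kappa'$ increases $\cE$ and preserves (\ref{mom}).
\end{proof}

\subsection{Small scale limits}\label{s:lim}

\begin{lemma}\label{tangent}
Let $\mu$ be a signed density with $\int(1+|r|^2)|\mu|<\infty$, and let $t>0$. Along inertial sequences $\tT_t\mu$ converges in law in $\cX$ to a limit $T^0_t\mu$, which satisfies (\ref{compact}). These laws are covariant under $(x,z,t)\mapsto(\lambda x,\lambda^Hz,\lambda^\gamma t)$. The densities $T^0_tV_h^2\mu$ and $V_h^2T_t^0\mu$ have the same law. The horizontal marginal of $T^0_t\mu$ is distributed as the corresponding limit for the planar model, up to a constant change of the unit of time.
\end{lemma}

\begin{proof}
By Lemma \ref{cov}(a,d), the motions of finitely many particles are tight, and their limits solve the martingale problem (\ref{npoint}) with the limiting coefficients. These coefficients are smooth and nonnegative definite as long as the horizontal positions, including that of the reference particle, are distinct. They have a locally Lipschitz square root there, so the solution is unique up to the first horizontal collision.

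The horizontal distance $u$ of a pair has a generator proportional to $u^{-1}\partial_uu^{1+\xi}\partial_u$. Hence $u^{-\xi}$ is a nonnegative local martingale, and collisions do not occur. The motions therefore converge from almost every initial configuration.

For bounded continuous $\phi_i$ it follows that
\[
\E\prod_i(\tT_t\mu,\phi_i)=\int\E\prod_i\phi_i(X_t^i)\,\prod_i\mu(dX_0^i)
\]
converges. The variables $(\tT_t\mu,\phi_i)$ are bounded, so these moments determine the limit law. Tightness in $\cX$ follows from (\ref{compact}). The remaining assertions are read off from the limiting coefficients, which are homogeneous and do not depend on the vertical positions.
\end{proof}

Define the seminorm $N(\mu)=[(\mu,\theta)]_p$. It is invariant under translations and under rotations about the vertical. For any translation invariant seminorm we abbreviate $N[r]=N(\delta_r-\delta_0)$, and we shall often use
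\[
N[r+r']\le N[r]+N[r'],\qquad N(\mu*\nu)\le N(\mu)\|\nu\|_1 .
\]
For the steady state $N[r]=S_p(r)^{1/p}$. Put
\[
\omega(R)=\sup_{|r|\le1}N[\Lambda_Rr],\qquad N_R(\mu)=N(\Lambda_R\mu)/\omega(R),
\]
where $\Lambda_R\mu$ is the image measure. The function $\omega$ is increasing and $\omega(R)\le4\omega(R/2)$. Lemma \ref{spectral} gives $cR\le\omega(R)\le C$. For measures of zero mass, $N_R(\mu)\le\|\mu\|_*$.

Now $N(\mu)$ is a constant multiple of $[\Sigma(\mu)^{1/2}]_p$. Split the integral (\ref{var}) at time $tR^\gamma$. For $\mu$ of zero mass, the Markov property gives
\begin{equation}\label{almost}
[N_R(\tT_t\mu)]_p\le N_R(\mu)\le[N_R(\tT_t\mu)]_p+C_tR^{\gamma/2}\|\mu\|_* .
\end{equation}
For the error term we used $|\widehat{\Lambda_R\nu}(k)|\le CR|k|\|\nu\|_*$ for $\nu$ of zero mass, together with (\ref{mom}) and $\omega(R)\ge cR$. Combining (\ref{almost}) with (\ref{forget}), we find
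\begin{equation}\label{holder}
N_R[r]\le C|r|^s+CR^{\gamma/2},\qquad|r|\le1 .
\end{equation}

Since $\cX_0$ is separable, every inertial sequence has a subsequence along which $N_R$ converges pointwise on $\cX_0$. By (\ref{holder}) and mollification, it then converges on all zero mass measures with a finite first moment, and $N_R[\cdot]$ converges locally uniformly. The convergence is also uniform on compact subsets of $\cX_0$. Lemma \ref{tangent}, (\ref{mom}) and (\ref{almost}) show that each limit $N_\infty$ satisfies
\begin{equation}\label{harm}
N_\infty(\mu)=[N_\infty(T_t^0\mu)]_p,\qquad\sup_{|r|\le1}N_\infty[r]=1,
\end{equation}
for all $\mu\in\cX_0$ with a finite second moment.

\begin{lemma}\label{flat}
Every limit $N_\infty(\mu)$ depends only on the horizontal marginal of $\mu$.
\end{lemma}

\begin{proof}
Let $\mu$ be a compactly supported probability density. By (\ref{harm}) and Lemma \ref{tangent},
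\[
N_\infty(V_h^2\mu)\le N_\infty[he_3]\,\big[\|V_hT_t^0\mu\|_1\big]_p .
\]
Rescaling $t\ge1$ to $1$ contracts $\mu$ and replaces $h$ by $ht^{-H/\gamma}$. The right side therefore tends to zero as $t\to\infty$, by (\ref{compact}). Letting $\mu\to\delta_0$, we obtain $N_\infty(V_h^2\delta_0)=0$. Since $V_{nh}-nV_h$ is a finite combination of translates of $V_h^2$,
\begin{equation}\label{linear}
N_\infty[nhe_3]=nN_\infty[he_3],\qquad n=1,2,\dots
\end{equation}

It remains to exclude this linear growth. Let $\omega_\perp(R)$ and $\omega_3(R)$ be the suprema defining $\omega(R)$, restricted to horizontal and to vertical $r$. Their ratio $\chi=\omega_3/\omega_\perp$ is at most $C/R$.

Because $H>1$, there are integers with $4m\le n<m^H$. For small $R$ we have $Z(R/m)\le Z(R)/n$. Hence (\ref{linear}) gives
\[
\omega_3(R/m)\le\omega_3(R)/n+o(\omega(R))
\]
along every inertial sequence. Also $\omega_\perp(R/m)\ge\omega_\perp(R)/m$ and $\omega\le\omega_\perp+\omega_3$. So for each $\varepsilon>0$ there is $R_\varepsilon>0$ such that
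\[
\chi(R/m)\le\tfrac12\chi(R)+\varepsilon\qquad\text{for }\ell/R_\varepsilon\le R\le R_\varepsilon .
\]
Iterating downwards from $(R_\varepsilon/m,R_\varepsilon]$ shows that $\limsup\chi\le2\varepsilon$ along inertial sequences. Thus $N_\infty[ze_3]=0$ for all $z$, which proves the lemma.
\end{proof}

\subsection{Uniqueness of the exponent}\label{s:rig}

Fix one stratified model and one planar model with the same $\xi$. Let $\cN$ be the set of all limits $N_\infty$ arising from either, regarded as seminorms on the plane. They all satisfy (\ref{harm}) for the same planar flow $T^0$, since the unit of time plays no role in that identity.

By a diagonal argument $\cN$ is compact for pointwise convergence. It is also invariant under dilation followed by normalization, since $R$ may be replaced by $\lambda R$ in an inertial sequence.

\begin{lemma}\label{nondeg}
If $N_\infty\in\cN$ and $\nu\in\cX_0\setminus\{0\}$ has a finite second moment, then $N_\infty(\nu)>0$.
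\end{lemma}

\begin{proof}
Let $\mathcal I$ be the space of zero mass densities with a finite second moment on which $N_\infty$ vanishes. It is invariant under translations and rotations. Suppose that it contains $\nu\ne0$. By (\ref{harm}), it contains $\nu_t=T^0_t\nu$ almost surely.

Apply It\^o's formula for the pair separation to the functions $\cos k\cdot x$ and $-|x|^2/2$. If $k\ne0$ and $\hat\nu(k)=0$, the first gives
\[
\frac d{dt}\Big|_{t=0}\E|\hat\nu_t(k)|^2=\int k\cdot Q_\perp(q)k\;|\hat\nu(k+q)|^2dq>0 .
\]
The second gives
\[
\frac d{dt}\Big|_{t=0}\E\Big|\int x\,\nu_t\Big|^2=\int\mathrm{tr}\,Q_\perp\,|\hat\nu|^2dq>0 .
\]
So the Fourier transforms of the elements of $\mathcal I$ have no common zero except the origin. By rotation invariance, their first moments span $\R^2$.

By the Hahn--Banach theorem there is a nonzero linear functional on $\cX_0$ dominated by $N_\infty$. It is given by a nonconstant function $F$ of at most linear growth, which annihilates $\mathcal I$.

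We use Wiener's local lemma for the Beurling algebra $\cX$ \cite{RS}: if $\hat\nu(k)\ne0$, then every function whose Fourier transform is smooth and supported close enough to $k$ equals $\nu*\phi$ for some complex $\phi\in\cX$. It follows that $\hat F$ is supported at the origin, so $F$ is affine. Its gradient is orthogonal to the first moments of all elements of $\mathcal I$. Hence $F$ is constant, a contradiction.
\end{proof}

\begin{lemma}\label{exponent}
There is $\sigma=\sigma(p,\xi)\in(0,1]$ such that in both models, for every $\varepsilon>0$,
\[
c_\varepsilon R^{\sigma+\varepsilon}\le\omega(R)\le C_\varepsilon R^{\sigma-\varepsilon},\qquad\ell\le R\le1 .
\]
\end{lemma}

\begin{proof}
For $N_\infty\in\cN$ let $\omega_\infty(\lambda)=\sup_{|x|\le\lambda}N_\infty[x]$. Subadditivity and (\ref{holder}) give $\lambda/2\le\omega_\infty(\lambda)\le C\lambda^s$ for $\lambda\le1$. Every point of the unit disc is a sum of two unit vectors, so $N_\infty[e_1]\ge1/2$.

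Let $\psi$ be the convolution of $\delta_{e_1}-\delta_0$ with the uniform probability density on a square at the origin. By (\ref{holder}) the square can be taken so small that $N_\infty(\psi)\ge1/4$ throughout $\cN$. Let $\psi_\lambda$ be the image of $\psi$ under $x\mapsto\lambda x$. Dilation invariance of $\cN$ gives
\begin{equation}\label{dipole}
\tfrac14\omega_\infty(\lambda)\le N_\infty(\psi_\lambda)\le\omega_\infty(\lambda).
\end{equation}

We compare these quantities with two that do not involve $N_\infty$. With $\nu_\lambda=T_1^0\psi_\lambda$, put
\[
A(\lambda)=\big[\|\nu_\lambda\|_1\big]_p,\qquad U(\lambda)=\big[\|\nu_\lambda\|_\sharp\big]_p .
\]
Both are finite, and they are positive by (\ref{harm}) and (\ref{dipole}).

Let $M$ be an integer with $M^\gamma\ge2$. Subdividing the segment and the square expresses $\psi_\lambda$ as a positive combination of translates of $\psi_{\lambda/M}$, of total weight $M$. By homogeneity of the flow,
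\[
A(\lambda)\le MA(\lambda/M).
\]
Next, in the planar model evolve $\psi_{\lambda/M}$ to time $M^{-\gamma}$, and apply (\ref{compact}) conditionally on the rest of $[0,1]$. Pass to the limit using Lemma \ref{tangent} and (\ref{mom}). The limit at time $M^{-\gamma}$ is distributed as $\nu_\lambda$ contracted by the factor $M$. Hence
\[
U(\lambda/M)\le C_1\Big[\int(1+M^{-2}|x|^2)|\nu_\lambda|\Big]_p\le C_1A(\lambda)+C_1M^{-2}U(\lambda),
\]
with $C_1$ independent of $M$. Fix $M\ge2C_1$. Then
\[
\frac{U(\lambda/M)}{A(\lambda/M)}\le C_1M+\frac12\,\frac{U(\lambda)}{A(\lambda)} ,
\]
so $U(\lambda)\le C_2A(\lambda)$ for $\lambda=1,M^{-1},M^{-2},\dots$ We restrict $\lambda$ to these values.

By Lemma \ref{nondeg} and compactness, $N_\infty(\nu)\ge c\|\nu\|_1$ for all $N_\infty\in\cN$ and all $\nu\in\cX_0$ with $\|\nu\|_\sharp\le2C_2\|\nu\|_1$. The event on which $\nu_\lambda$ violates this condition contributes at most $(2C_2)^{-p}U(\lambda)^p\le2^{-p}A(\lambda)^p$ to $A(\lambda)^p$. Therefore (\ref{harm}) gives
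\[
cA(\lambda)\le N_\infty(\psi_\lambda)\le CU(\lambda)\le CA(\lambda).
\]
Thus $\omega_\infty(\lambda)$ is comparable to $A(\lambda)$, uniformly over $\cN$.

The function $\lambda'\mapsto\omega_\infty(\lambda\lambda')/\omega_\infty(\lambda)$ is the modulus of another element of $\cN$. Consequently $A(\lambda\lambda')$ is comparable to $A(\lambda)A(\lambda')$. Fekete's lemma, applied to the upper and to the lower bound, gives a number $\sigma\in[s,1]$ such that
\[
C^{-1}\lambda^\sigma\le\omega_\infty(\lambda)\le C\lambda^\sigma\qquad\text{throughout }\cN .
\]

Fix $\lambda$ with $\lambda^{-\varepsilon}>2C$. By the definition of $\cN$,
\[
\lambda^{\sigma+\varepsilon}\le\omega(\lambda R)/\omega(R)\le\lambda^{\sigma-\varepsilon}
\]
whenever $R$ and $\ell/R$ are small enough. Iterate this inequality. The two remaining ranges of scales have bounded logarithmic length, and they cost only a constant because $\omega(R/2)\le\omega(R)\le4\omega(R/2)$.

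The two models were chosen arbitrarily and independently, so $\sigma$ depends only on $p$ and $\xi$.
\end{proof}

We set $\zeta_p(\xi)=p\sigma$. In the planar model $\omega(|x|)/2\le N[x]\le\omega(|x|)$, so the theorem is proved there. In the stratified model $\omega$ only measures increments within flat ellipsoids, and two more steps are needed.

\subsection{Lower bound in every direction}\label{s:low}

\begin{lemma}\label{lower}
$N[r]\ge c\,\omega(|r|)$ for $\ell\le|r|\le1$.
\end{lemma}

\begin{proof}
Suppose that $N[r]/\omega(R)\to0$ along a sequence, where $R=|r|$. Then $R\to0$ by Lemma \ref{spectral}. Multiplying $r$ by slowly diverging integers, we may assume that the sequence is inertial. We may also assume that $r/R\to e$ and $N_R\to N_\infty$. Put $y=\Lambda_R^{-1}r$, so that $N_R[y]\to0$.

Take a smooth, compactly supported probability density $\mu$, and define
\[
m_t=\tT_t(\tau_y\mu-\mu),\qquad\nu_t=\tau_{-y}\tT_t\tau_y\mu-\tT_t\mu .
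\]
By (\ref{almost}),
\[
[N_R(\nu_t)]_p\le[N_R(m_t)]_p+N_R[y]\le2N_R[y]\to0 .
\]
Although $y$ may diverge, $\nu_t$ obeys the bounds (\ref{mom}) and (\ref{compact}), by Lemma \ref{cov}(a) and homogeneity. By Lemmas \ref{flat} and \ref{nondeg}, every limit in law of $\nu_t$ has zero horizontal marginal. Hence $\E|\int x\,\nu_t|^2\to0$ for each $t>0$.

On the other hand, $\int x\,\nu_t$ is a martingale starting at zero, and
\[
\E\Big|\int x\,\nu_t\Big|^2=\int_0^tG(t')\,dt',\qquad G(t)=-\E\iint\mathrm{tr}_\perp d^R(r'-r'')\,m_t(dr')\,m_t(dr''),
\]
where $\mathrm{tr}_\perp$ is the trace of the horizontal block. Let $Q^0=D_0|k|^{-3-\xi}g\,\Pi$. As in Lemma \ref{cov}(d), for $j=0,\pm1$,
\[
\mathrm{tr}_\perp d^R((x,z)+jy)\to\int\mathrm{tr}\,Q^0(k)\big(1-\cos(q\cdot x+jk\cdot e)\big)dk
\]
locally uniformly, with a uniform quadratic bound. It follows that
\[
G(0)\to\int\mathrm{tr}\,Q^0(k)\,|\hat\mu(q,0)|^2\,|1-e^{ik\cdot e}|^2dk>0 .
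\]
The relative displacements of the particles in time $t$ are $O(\sqrt t)$ in every moment, uniformly along the sequence. So $G\ge c>0$ on a fixed short time interval for all late terms of the sequence. This is a contradiction.
\end{proof}

\subsection{Vertical increments}\label{s:vert}

The bound on $\omega$ gives only $N[he_3]\le Ch^{\sigma/H-\varepsilon}$. To remove the factor $1/H$, we show that a vertical increment of $\theta$ is itself almost a passive scalar. The argument by contradiction follows the pattern of Simon's proof of Schauder estimates by scaling \cite{Sim}.

\begin{lemma}\label{vertical}
For each $0<a<\sigma$, one has $N[he_3]\le C_ah^a$ for $\ell\le h\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a scale.} Choose $0<b<s$ with $a+b<\sigma$, and set
\[
\omega^h(R)=\sup_{|r|\le1}N\big(V_h(\delta_{\Lambda_Rr}-\delta_0)\big),\qquad\Gamma=\sup_{\ell\le h\le R\le1}\frac{\omega^h(R)}{h^aR^b}.
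\]
The number $\Gamma$ is finite for each $\kappa,l$. Since $V_{2h}=2V_h+V_h^2$ and $Z(\sqrt h)\ge h$,
\[
N[he_3]\le\tfrac12N[2he_3]+\tfrac12\Gamma h^{a+b/2}.
\]
Iterate until the separation exceeds $1$. As $a+b/2<1$, this gives
\begin{equation}\label{march}
N[he_3]\le C(1+\Gamma)h^{a+b/2}.
\end{equation}
It suffices to bound $\Gamma$ uniformly in $\kappa$ and $l$.

Suppose that $\Gamma\to\infty$ along a sequence, and choose $h\le R'$ with $\omega^h(R')\ge\frac34\Gamma h^aR'^b$. From $\omega^h(R')\le2\omega(R')\le CR'^{a+b}$ we get $h/R'\to0$. From $\omega^h(R')\le2N[he_3]$ and (\ref{march}) we get $R'\le C\sqrt h$. Hence $R'\to0$.

Fix a small $\lambda>0$, and rescale with $R=R'/\lambda$. Define
\[
\vartheta(r)=\frac{\theta(\Lambda_Rr+he_3)}{\Gamma h^aR^b},\qquad\rho(r)=\frac{\theta(\Lambda_Rr+he_3)-\theta(\Lambda_Rr)}{\Gamma h^aR^b},\qquad N^\flat(\mu)=[(\mu,\rho)]_p .
\]
Use the definition of $\Gamma$ at the scales $R$ and $R\max(|r|^{1/2},h/R)$. For $\mu$ of zero mass and $|r|\le1$ it gives
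\begin{equation}\label{flatbd}
N^\flat(\mu)\le\|\mu\|_*,\qquad N^\flat[r]\le|r|^{b/2}+(h/R)^b .
\end{equation}

Eventually $Z(\lambda R)\le\lambda Z(R)$, so there is a point $|r|\le\lambda$ with $N^\flat[r]\ge\lambda^b/2$. Mollify $\delta_r-\delta_0$ at a small scale depending only on $\lambda$. By (\ref{flatbd}) we obtain a smooth $\mu_0$ of zero mass, supported in $|r|\le2\lambda$, with
\begin{equation}\label{witness}
\|\mu_0\|_1\le2,\qquad\|\mu_0\|_\infty\le C_\lambda,\qquad N^\flat(\mu_0)\ge\lambda^b/4 .
\end{equation}

\emph{Step 2: an auxiliary evolution.} Let $\mu_t=\tT_t\mu_0$, using a copy of the flow independent of $\rho$ and the diffusivity $K^R+\kappa'I$, where $0<\kappa'\le1$. The coefficients are smooth, so $\mu_t$ stays in all polynomially weighted Sobolev spaces. By (\ref{forget}) and (\ref{flatbd}),
\begin{equation}\label{decay}
[N^\flat(\mu_1)]_p\le C\lambda^s ,
\end{equation}
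with $C$ independent of $\lambda$ and $\kappa'$.

Let $\|\mu\|_\circ=\|(1+|r|^2)^2\mu\|_2$, so that $\|\mu\|_*\le C\|\mu\|_\circ$. The square of a solution solves the same advection--diffusion equation with a sink of at least $2\kappa'|\nabla\mu|^2$. It\^o's formula and Lemma \ref{cov}(a) therefore give
\[
d\|\mu_t\|_\circ^2+2\kappa'\|\nabla\mu_t\|_\circ^2dt\le C\|\mu_t\|_\circ^2dt+d\mathcal M_t,\qquad d\langle\mathcal M\rangle_t\le C\|\mu_t\|_\circ^4dt ,
\]
with a local martingale $\mathcal M$. By the Burkholder and Gronwall inequalities, for every $m$,
\begin{equation}\label{energy}
\Big[\sup_{t\le1}\|\mu_t\|_\circ^2+\kappa'\int_0^1\|\nabla\mu_t\|_\circ^2dt\Big]_m\le C_{\lambda,m},
\end{equation}
uniformly in $\kappa'$ and along the sequence.

\emph{Step 3: approximate conservation.} Let $\Phi(\mu)=\E|X|^p$ with $X=(\mu,\rho)$. Since $\Phi$ is translation invariant, recentering does not affect it. Let $\mathcal A$ be the generator of the auxiliary evolution, $D^R$ the rescaled covariance, and $\mathcal D=(K^R+\frac12D^R(0)):\nabla^2$. It\^o's formula gives
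\[
\mathcal A\Phi(\mu)=p\,\E|X|^{p-2}X\,\big((\mathcal D+\kappa'\Delta)\mu,\rho\big)+\tfrac12p(p-1)\E|X|^{p-2}I_0 .
\]
Here $I_0=I(\rho,\rho;D^R)$, in the notation
\[
I(\rho,\rho';B)=\iint\rho(r)\rho'(r')\,\nabla\mu(r)\cdot B(r-r')\nabla\mu(r')\,dr\,dr' .
\]

The field $\rho$ solves the unforced It\^o equation with two additional noise terms. One is the vertical increment of the velocity acting on $\nabla\vartheta$, and the other is the vertical increment of the forcing. It\^o's formula for $|X|^p$ and stationarity thus give
\[
0=p\,\E|X|^{p-2}X\,(\mathcal D\mu,\rho)+\tfrac12p(p-1)\E|X|^{p-2}(I_0+2I_1+I_2+I_3).
\]
Here $I_1=I(\rho,\vartheta;B_1)$ and $I_2=I(\vartheta,\vartheta;B_2)$, with $B_j$ as in Lemma \ref{cov}(c), and $I_3$ is the variance rate due to the forcing.

Subtract the two identities. The term containing $\kappa'$ is rewritten by taking the Laplacian in $y$ of the constant function $\Phi(\tau_y\mu)$. The result is
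\begin{equation}\label{gen}
\mathcal A\Phi(\mu)=-\tfrac12p(p-1)\,\E|X|^{p-2}\big(2\kappa'|(\nabla\mu,\rho)|^2+2I_1+I_2+I_3\big).
\end{equation}

We estimate the terms in turn. The kernels $B_j$ are divergence free, so in $I_1$ and $I_2$ we may subtract from $\rho$ and $\vartheta$ their values at the origin. By (\ref{flatbd}) and Lemma \ref{exponent},
\[
[\rho(r)-\rho(0)]_p\le C(1+|r|),\qquad\frac hR\,[\vartheta(r)-\vartheta(0)]_p\le\frac{h\,\omega(R)}{\Gamma h^aR^{1+b}}(1+|r|)\le\frac C\Gamma(1+|r|).
\]
Since $\gamma<2$, the kernel
\[
(1+|r|)^{-3}\big(|x-x'|^{-\gamma}+1+|r-r'|\big)(1+|r'|)^{-3}
\]
is bounded on $L^2(\R^3)$. Indeed, Schur's test applies to the singular term on $|x-x'|\le1$, and the rest is Hilbert--Schmidt. Lemma \ref{cov}(c) now yields
\[
[I_1]_{p/2}+[I_2]_{p/2}\le C\Gamma^{-1}\|\nabla\mu\|_\circ^2 .
\]
Smoothness of the forcing and $h^aR^b\ge h$ give $I_3\le C\Gamma^{-2}\|\mu\|_\circ^2$. Finally, mollifying at scale $u=\kappa'^{1/4}$ and using (\ref{flatbd}),
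\[
N^\flat(\partial_i\mu)\le Cu^{-1}\|\mu\|_\circ+C\big(u^{b/2}+(h/R)^b\big)\|\nabla\mu\|_\circ .
\]

Insert these bounds in (\ref{gen}), using H\"older's inequality and $[X]_p\le C\|\mu\|_\circ$. Integration along $\mu_t$ and (\ref{energy}) give
\[
|\Phi(\mu_0)-\E\Phi(\mu_1)|\le C_\lambda\Big(\kappa'^{\,b/4}+(h/R)^{2b}+\frac1{\kappa'\Gamma}\Big).
\]
First pass to the limit along the sequence, and then let $\kappa'\to0$. From (\ref{witness}) and (\ref{decay}) we obtain $\lambda^b/4\le C\lambda^s$. This is false for small $\lambda$, because $b<s$.
\end{proof}

We can now finish the proof of the theorem. Lemmas \ref{exponent} and \ref{lower} give the lower bound. For the upper bound use $N[r]\le\omega(|r|)+N[ze_3]$ with Lemmas \ref{exponent} and \ref{vertical}. If $|z|<\ell$, first write $N[ze_3]\le N[(|z|+\ell)e_3]+N[\ell e_3]$. Separations larger than $1$ are harmless, since $N[\cdot]$ is bounded. Taking $p$-th powers completes the proof. \qed

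\section{Concluding remarks}

In the model (\ref{model}), stratification acts on the scalar exponents by lowering the dimension from three to two. The size of the gap $\eta-\xi$, the aspect ratio and the angular factor $g$ enter only the constants. This contrasts with the dependence on anisotropy predicted for flows with a single exponent \cite{AAHN}. Since $\zeta_2(\xi)=2-\xi$, second order exponents do not reveal the reduction.

The result for vertical separations differs from what dimensional analysis suggests. A cloud of horizontal size $R$ has thickness of order $R^H$, which would point to a vertical exponent $\zeta_p/H$. The true exponent is $\zeta_p$.

The theorem identifies the exponents but does not evaluate them, and (\ref{pert}) has not been proved here. If that expansion is accepted, the anomaly of even order $p$ in the stratified flow is $p(p-2)\xi/8+O(\xi^2)$, compared with $p(p-2)\xi/10+O(\xi^2)$ in the isotropic three dimensional flow. Stratification then strengthens intermittency by a factor $5/4$ at leading order. It would be interesting to remove the $\varepsilon$ from the theorem and to describe the crossover when $\eta-\xi$ is small.

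\end{document}
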